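# Explicit renormalization of 1d quadratic Schrödinger equations with additive noise: classification and instantaneous blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $(i\partial_t-\Delta)u=c_1u^2+c_2|u|^2+c_3\bar u^2+\dot B$ on the circle, with a fractional noise of index $(H_0,H_1)$ too rough for $u$ to be a function. For $H_0>\frac12$ and $\frac74<2H_0+H_1<2$, we prove that counterterms depending only on the noise can restore convergence if and only if $c_2=0$ or the equation is Hamiltonian. The negative half of this statement extends down to space-time white noise. For the nonlinearity $|u|^2$, we show that the Wick-renormalized solutions blow up in a vanishing time with probability at least $\frac12-o(1)$. The same mechanism disproves the convergence theorem of Deya, Fukuizumi and Thomann for this model.

## 1. Introduction

### 1.1. General considerations

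This paper is concerned with the equation
$$(i\partial_t-\Delta)u=F(u)+\dot B,\qquad F(u)=c_1u^2+c_2|u|^2+c_3\bar u^2,\tag{1.1}$$
on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with normalized measure. Here $c_j\in\mathbb C$, and $\dot B$ is a real space-time fractional noise. We assume throughout that
$$H_0\in[\tfrac12,1),\qquad H_1\in(0,1),\qquad \alpha:=2-2H_0-H_1\in(0,\tfrac12].\tag{1.2}$$
White noise is the case $H_0=H_1=\frac12$. The linear solution has spatial regularity just below $-\alpha$, so $F(u)$ has no classical meaning. One therefore replaces $\dot B$ by a smooth approximation $\dot B_N$ and adds counterterms:
$$(i\partial_t-\Delta)u_N=F(u_N)-\Lambda_N(t)u_N-\sigma_N(t)+\dot B_N,\qquad u_N(0)=u_0.\tag{1.3}$$
We address two questions.

(i) For which $F$ can the counterterms be chosen from the noise alone so that $u_N$ converges?

(ii) What happens to $u_N$ when they cannot?

For heat and wave equations with polynomial nonlinearities, counterterms of this explicit kind are the rule [7, 14, 15].

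For Schrödinger equations, one line of work deals with random initial data [2, 6, 9]. There the nonlinearity is usually gauge invariant, and conservation of mass makes the counterterm explicit. For $|u|^2$ on $\mathbb T^2$, Liu [17] subtracts the mass of the unknown instead. He notes that a nonzero mean obstructs the analysis of the version with a Wick constant [17, Remark 1.2].

A second line of work, going back to [8], deals with stochastic forcing. Forlano, Oh and Wang [13] reach almost white noise for the cubic equation, again by subtracting the mass of the unknown. On $\mathbb R^d$, local smoothing allows an explicit renormalization of a localized $|u|^2$ [12]. On the circle, question (i) was raised by Deya, Fukuizumi and Thomann [11], who stated a positive answer for $F=|u|^2$ and $\frac74<2H_0+H_1<2$. The negative results in [10, 17] concern the divergence of particular terms in an expansion; see [19] for a discussion of such obstructions. Our negative results concern the solutions themselves.

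We call $F$ **explicitly renormalizable** if there are random time functions $\Lambda_N,\sigma_N$ with the following properties.

- They do not depend on $u_0$. Almost surely, $\sigma_N\in L^1(0,1)$ and $\sup_N\|\Lambda_N\|_{L^\infty(0,1)}<\infty$.
- For each smooth $u_0$, almost surely, there is $T_0>0$ such that $u_N$ exists on $[0,T_0]$ for large $N$ and converges in $C([0,T_0];\mathcal D'(\mathbb T))$.

The dependence on the noise is unrestricted. Independence from $u_0$ is what prevents a counterterm from encoding the solution. Set
$$\varkappa:=2c_1-\bar c_2 .$$
The condition $\varkappa=0$ says that $\partial_uF$ is real, that is, $F=\partial_{\bar u}\mathcal H$ for a real polynomial $\mathcal H$. Examples are $u^2+2|u|^2$ and $(\operatorname{Re}u)^2$.

**Theorem 1.1.** *Assume that $H_0>\frac12$ and $\frac74<2H_0+H_1<2$. Then $F$ is explicitly renormalizable if and only if $c_2\varkappa=0$. In that case a deterministic Wick constant suffices. The condition $c_2\varkappa=0$ remains necessary in the whole range (1.2), including white noise.*

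In particular, $|u|^2$ is not explicitly renormalizable. The next theorem describes what the natural counterterms produce for it. Let $\Psi_N$ be the linear solution with zero initial datum, $Q$ the projection on nonzero frequencies, and $T_N^*$ the lifespan of $u_N$.

**Theorem 1.2.** *Assume (1.2). Let $F=|u|^2$, $u_0=0$ and $\sigma_N(t)=\mathbb E\|Q\Psi_N(t)\|_{L^2}^2$. Take either $\Lambda_N=0$, or $\Lambda_N=\int_{\mathbb T}\overline{\Psi_N}$ as in [11]. There are a constant $C$ and disjoint events $\Omega_N^\pm$, with $\mathbb P(\Omega_N^+\cup\Omega_N^-)\to1$, such that the following holds with $t_N=CN^{-2\alpha/3}\log N$.*

*(i) On $\Omega_N^+$, the solution blows up: $T_N^*\le t_N$.*

*(ii) On $\Omega_N^-$, one has $\operatorname{Im}\int_{\mathbb T}u_N(t)\ge C^{-1}N^{2\alpha/3}$ at some time $t<\min(t_N,T_N^*)$.*

*(iii) Both probabilities $\mathbb P(\Omega_N^\pm)$ stay bounded away from $0$. They tend to $\frac12$ if $\Lambda_N=0$ or if $H_1<\frac34$.*

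**Remark 1.3.** Theorem 1.2 contradicts [11, Theorem 2.15], the quantitative form of the main result of that paper. The error lies in [11, Proposition 2.11]. That proposition is proved for the product $z\overline{\Psi}$ and extended by analogy to $\Psi\bar z$. But if $z$ is constant in space, the second product is fully resonant. For $z=1$, its Duhamel integral has squared $L^2$ norm $K_Nt^3/3+O(1)$, where $K_N\asymp N^{2\alpha}$; this follows from Proposition 2.2 below. So the corresponding operators are unbounded. The constructions of stochastic objects in [11] are not affected.

**Remark 1.4.** We do not decide the Hamiltonian case when $2H_0+H_1\le\frac74$. We also do not follow the solution on $\Omega_N^-$ beyond the time in (ii). When $c_2=0$, local well-posedness is already observed in [11] as a consequence of [16].

### 1.2. Reformulation of the equation and outline of the strategy

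We drop the index $N$. Write $u=m(t)+v$ with $v=Qu$, and set
$$\mu=2c_1m+c_2\bar m-\Lambda,\qquad \nu=c_2m+2c_3\bar m .$$
Then $\operatorname{Im}\mu=\operatorname{Im}(\varkappa m)-\operatorname{Im}\Lambda$, and (1.3) becomes
$$i\dot m=F(m)-\Lambda m+c_2\|v\|_{L^2}^2-\sigma+\int_{\mathbb T}(c_1v^2+c_3\bar v^2)+\int_{\mathbb T}\dot B_N,\tag{1.4}$$
$$(i\partial_t-\Delta)v=\mu v+\nu\bar v+QF(v)+Q\dot B_N .\tag{1.5}$$

The term $\mu v$ is resonant and is no smoother than $v$, so we include it in the linear problem. Let $\Phi^\mu$ solve
$$(i\partial_t-\Delta)\Phi^\mu=\mu\Phi^\mu+Q\dot B_N,\qquad\Phi^\mu(0)=0.$$
Put $S(t)=e^{-it\Delta}$, $\mathcal If=-i\int_0^tS(t-r)f(r)\,dr$ and $Y^\mu=Q\mathcal IF(\Phi^\mu)$. The remainder $z=v-\Phi^\mu$ satisfies
$$z=S(t)Qu_0+Y^\mu+\mathcal I(\nu\overline{\Phi^\mu})+Q\mathcal I\big(F(\Phi^\mu+z)-F(\Phi^\mu)\big)+\mathcal I(\mu z+\nu\bar z).\tag{1.6}$$

The central fact is that the divergent part of the mass is
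$$K_N\int_0^t\exp\Big(2\int_r^t\operatorname{Im}\mu\Big)dr .$$
If $\varkappa=0$ and $\Lambda=0$, this equals $K_Nt$ and can be subtracted once and for all. Otherwise it depends on the solution. For $F=|u|^2$, linearizing (1.4) formally gives
$$(\operatorname{Im}m)''\approx 2K_N\,t\,\operatorname{Im}m .$$
This Airy equation amplifies perturbations on the time scale $K_N^{-1/3}$. We shall show that the sign of one explicit random variable decides the outcome.

Linear evolutions adapted to the solution appear in [3, 20] and in the random averaging operators of [9]. We estimate Duhamel integrals as Young integrals, an idea taken from [5]. The last step towards blow-up is the usual Riccati argument for the mean, as in [18].

## 2. Main results

### 2.1. The noise and its approximation

Let $\widehat W$ be the Fourier transform of a real white noise on $\mathbb R^2$. For $N\in2^{\mathbb N}$, set
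$$\dot B_N(t,x)=c_H\int_{|\lambda|\le N^2,\ |\eta|\le N}e^{i(t\lambda+x\eta)}|\lambda|^{\frac12-H_0}|\eta|^{\frac12-H_1}\,\widehat W(d\lambda,d\eta),\qquad x\in[0,2\pi),$$
and extend periodically in $x$. This sequence has the same law as the one in [11].

The field $\dot B_N$ is smooth in time with values in $L^2(\mathbb T)$, so $\Psi\in C(\mathbb R;H^2)$. For $u_0\in H^1$ and integrable counterterms, (1.3) has a unique maximal solution in $C([0,T^*);H^1)$. By the $L^4$ Strichartz estimate [1], it continues as long as its $L^2$ norm stays bounded.

**Notation 2.1.** For a small $\epsilon>0$, put
$$s=\tfrac14-2\epsilon,\qquad a=\tfrac14-3\epsilon,\qquad \tfrac1p=\tfrac12+\epsilon,\qquad \tfrac1{p'}=\tfrac12-\epsilon,\qquad \tfrac1q=\tfrac12-\tfrac\epsilon2 .$$
The norm of $V^q(E)$ is the supremum norm plus the $q$-variation of an $E$-valued path. The *profile* of $f$ is $S(-t)f(t)$. We write $\|f\|_{\mathcal X^\rho}$ for the $V^q(H^\rho)$ norm of the profile on the time interval under consideration. For a profile $g=(g_k)_{k\neq0}$, set
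$$\|g\|_\star=\|g\|_{V^q(H^{-s})}+\big\|(|k|^sg_k)_k\big\|_{V^q(\ell^{1/\epsilon})}.$$

### 2.2. Stochastic elements

Write $\Psi=\Psi_0+\Phi$ with $\Phi=Q\Psi$, and let $\psi$ be the profile of $\Phi$. Define the stopped fields $\Phi^r(t)=S(t)\psi(t\wedge r)$. Let $Y^{r,r'}$ denote the triple
$$Q\mathcal I(\Phi^r\Phi^{r'}),\qquad Q\mathcal I(\Phi^r\overline{\Phi^{r'}}),\qquad Q\mathcal I(\overline{\Phi^r\Phi^{r'}}),$$
and put $\|Y\|=\sup_{r,r'}\|Y^{r,r'}\|_{\mathcal X^s}$. Finally, set
$$G(t,t')=\langle\psi(t),\psi(t')\rangle_{L^2}-K\min(t,t'),\qquad \Theta=N^{(\alpha-a)_+}.$$
The constant $K=K_N\asymp N^{2\alpha}$ is defined in (4.3).

**Proposition 2.2.** *On $[0,T]$ with $T\le1$, the following bounds hold in every $L^r(\Omega)$, $r<\infty$:*
$$\sup|\Psi_0|\lesssim T^{H_0},\qquad \|\psi\|_\star\lesssim T^{1/2}\Theta,\qquad \|Y\|\lesssim T^{3/2}\Theta^2,\qquad \sup|G-\mathbb EG|\lesssim T\Theta^2 .$$
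*Moreover $\sup|\mathbb EG|\lesssim1$. If $H_0>\frac12$ and $\alpha<a$, then $\Psi_0,\psi,Y,G,\mathbb EG$ converge almost surely in these norms on $[0,1]$ as $N\to\infty$.*

The proof occupies Sections 4 and 5.

### 2.3. Reduction to an equation for the mean

The next statement is deterministic. It is proved in Section 3.

**Proposition 2.3.** *We work on $[0,T]$ with $T\le1$.*

*(i) Let $\mu\in L^1$, let $\psi^\mu$ be the profile of $\Phi^\mu$, and put $\mathcal A=\exp(C\|\mu\|_{L^1})$. Then $\|\psi^\mu\|_\star\lesssim\mathcal A\|\psi\|_\star$ and $\|Y^\mu\|_{\mathcal X^s}\lesssim\mathcal A\|Y\|$. Moreover*
$$\|\Phi^\mu(t)\|_{L^2}^2=K\int_0^te^{2\int_r^t\operatorname{Im}\mu}dr+G^\mu(t),\qquad |G^\mu(t)-G(t,t)|\lesssim\mathcal A\|\mu\|_{L^1}\sup|G|.\tag{2.1}$$
*The objects $\psi^\mu,Y^\mu,G^\mu$ are real-linear in $\psi,Y,G$ respectively, and locally Lipschitz in $\mu\in L^1$.*

*(ii) Let $f,g$ have mean zero, and let $f\circ g$ be any of $fg$, $f\bar g$, $\bar fg$, $\bar f\bar g$. Then*
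$$\|Q\mathcal I(f\circ g)\|_{\mathcal X^s}\lesssim\min\big(T^{1/2}\|f\|_{\mathcal X^{-s}},\ T^{4/5}\|f\|_{\mathcal X^s}\big)\|g\|_{\mathcal X^s},\tag{2.2}$$
$$\sup_t\Big|\int_0^t\!\int_{\mathbb T}fg\Big|\lesssim T^{3/4}\|f\|_{\mathcal X^{-s}}\|g\|_{\mathcal X^{-s}},\tag{2.3}$$
$$\|\mathcal I(\nu\bar f)\|_{\mathcal X^s}\lesssim T^{1/2}\|\nu\|_{L^\infty}\|S(-\cdot)f\|_\star .\tag{2.4}$$

For the negative results we use the scales
$$\tau=K^{-1/3}\asymp N^{-2\alpha/3},\qquad L=(\log N)^2,\qquad T=\tau L .$$
The notation $A\prec B$ means $A\le N^{C\epsilon}B$ for large $N$, with $C$ independent of $\epsilon$. The letter $\delta$ denotes positive constants depending only on $(H_0,H_1)$, and $\epsilon$ is small compared with them. Since $\alpha\le\frac12$,
$$\tau^{4/5}\Theta\le N^{-\delta},\qquad \tau^{3/2}\Theta^2\prec1.\tag{2.5}$$
Let $\Omega_N$ be the event on which the bounds of Proposition 2.2 hold on $[0,T]$ with an extra factor $N^\epsilon$. By Markov's inequality, $\sum_N\mathbb P(\Omega_N^c)<\infty$.

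**Corollary 2.4.** *Fix $u_0\in H^1$, and work on $\Omega_N$ with $N$ large. Suppose that $u$ exists on $[0,t]\subset[0,T]$, with*
$$\int_0^t(|\mu|+|\nu|)\lesssim\log L,\qquad\sup_{[0,t]}|\nu|\lesssim L/\tau.$$
*Put $\mathfrak z=\|Qu_0\|_{H^s}+\tau^{3/2}\Theta^2+\tau\Theta\sup_{[0,t]}|\nu|$. Then $\|z\|_{\mathcal X^s}\prec\mathfrak z$ on $[0,t]$, and*
$$\Big|\,\|v(t)\|_{L^2}^2-K\int_0^te^{2\int_r^t\operatorname{Im}\mu}dr-G(t,t)\Big|\prec\tau^{1/2}\Theta\,\mathfrak z+\mathfrak z^2+\Theta^2\int_0^t|\mu| .\tag{2.6}$$

*Proof.* We have $\|\mathcal If\|_{\mathcal X^s}\lesssim\|f\|_{L^1H^s}$. Apply Proposition 2.3 to (1.6), and use Gronwall's lemma for the last term. The exponential factors are powers of $L$, so
$$\|z\|_{\mathcal X^s}\prec\mathfrak z+\tau\Theta\|z\|_{\mathcal X^s}+\tau^{4/5}\|z\|_{\mathcal X^s}^2 .$$
Since $\mathfrak z\prec\Theta$, the bound (2.5) and a continuity argument give $\|z\|_{\mathcal X^s}\prec\mathfrak z$. Now expand $\|\Phi^\mu+z\|_{L^2}^2$. Use (2.1) for the first term and the duality between $H^{-s}$ and $H^s$ for the cross term. This gives (2.6). ∎

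### 2.4. Convergence when $c_2\varkappa=0$

**Theorem 2.5.** *Assume $H_0>\frac12$, $\alpha<\frac14$ and $c_2\varkappa=0$. Take $\Lambda_N=0$ and $\sigma_N(t)=c_2\,\mathbb E\|Q\Psi_N(t)\|_{L^2}^2$. Almost surely, for every $u_0\in H^1$, there is $T_0>0$ such that all the $u_N$ exist on $[0,T_0]$ and converge in $C([0,T_0];H^{-1/4})$.*

*Proof.* Choose $\epsilon$ so that $\alpha<a$. Either $c_2=0$ or $\mu$ is real. In both cases (2.1) gives
$$c_2\|v\|_{L^2}^2-\sigma=c_2\big(G^\mu(t)-\mathbb EG(t,t)+2\operatorname{Re}\langle\Phi^\mu,z\rangle+\|z\|_{L^2}^2\big),$$
and $K$ has disappeared. Insert this into the integrated form of (1.4). Together with (1.6), it yields a fixed-point problem for $(m,z)\in C([0,T_0])\times\mathcal X^s$. This problem depends on $N$ only through the data $(\Psi_0,\psi,Y,G,\mathbb EG)$.

Let $R\ge1$ bound these data, uniformly in $N$, together with $\|u_0\|_{H^s}$. Work in a ball of radius $CR$, with $T_0$ so small that $\|\mu\|_{L^1}\le1$ on it. The terms $\int_{\mathbb T}u_0$, $\Psi_0$, $S(t)Qu_0$ and $Y^\mu$ are $O(R)$. Among them only $Y^\mu$ depends on the unknowns, with Lipschitz constant $O(RT_0)$. By Proposition 2.3, every other term has size and Lipschitz constant at most $C(R)T_0^{1/2}$.

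For small $T_0$, the map is therefore a contraction, uniformly in $N$, and its fixed point is Lipschitz in the data. The same bounds keep the classical solution in the ball. Its $L^2$ norm thus stays finite, so it exists on $[0,T_0]$ and coincides with the fixed point. Proposition 2.2 now gives the convergence of $u_N=m+\Phi^\mu+z$. ∎

### 2.5. Failure of explicit renormalization when $c_2\varkappa\ne0$

**Theorem 2.6.** *Assume (1.2) and $c_2\varkappa\ne0$. Almost surely, the following holds. Let $T_0>0$, let $\Lambda_N$ be uniformly bounded on $[0,T_0]$, and let $\sigma_N\in L^1(0,T_0)$ be arbitrary. Let $u_0,u_0'\in H^1$ satisfy*
$$d:=\operatorname{Im}\Big(\varkappa\int_{\mathbb T}(u_0-u_0')\Big)\ne0 .$$
*Then there is no subsequence along which both solutions of (1.3) exist on $[0,T_0]$ and have uniformly convergent means.*

*Proof.* Almost surely, $\Omega_N$ occurs for all large $N$. Suppose that such a subsequence exists, and mark the second solution with primes.

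The functions $m,\mu,\nu$ and their primed versions are uniformly bounded. Corollary 2.4 therefore applies on $[0,T]$ with $\mathfrak z\prec1$. By (2.5), the time integral of the error in (2.6) tends to $0$. By (2.3), the integrated terms $v^2$ and $\bar v^2$ in (1.4) are $\prec\tau^{3/4}(1+\tau\Theta^2)$, which also tends to $0$.

Subtract the two equations (1.4). The noise, $\sigma$ and $G(t,t)$ cancel, and we obtain
$$i\big[m-m'\big]_0^T=c_2K\int_0^T\!\!\int_0^t\Big(e^{2\int_r^t\operatorname{Im}\mu}-e^{2\int_r^t\operatorname{Im}\mu'}\Big)dr\,dt+o(1).$$
Since the means converge uniformly and $T\to0$, we have $\operatorname{Im}(\mu-\mu')=d+o(1)$ uniformly on $[0,T]$. The right-hand side is thus
$$c_2KT^3\big(d/3+o(1)\big)=c_2L^3\big(d/3+o(1)\big).$$
This is unbounded, while the left-hand side is bounded. ∎

Theorems 2.5 and 2.6 prove Theorem 1.1. The rest of the paper establishes Propositions 2.3 and 2.2, and then Theorem 1.2.

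## 3. Preliminary estimates and deterministic controls

### 3.1. Young integrals and resonance functions

We use Young's inequality [22] in the following form. Let $\mathsf B(r)$ be a family of real-bilinear maps between Banach spaces, such that $\int_t^{t'}\mathsf B$ has norm at most $b\,(t'-t)^{1/p}$. Since $\frac1p+\frac1q>1$,
$$\Big\|\int_t^{t'}\mathsf B(r)\big(f(r),g(r)\big)\,dr\Big\|\lesssim b\,(t'-t)^{1/p}\|f\|_{V^q}\|g\|_{V^q}.\tag{3.1}$$
The $V^q$ norm of the indefinite integral on $[0,T]$ obeys the same bound with $T$ in place of $t'-t$. The analogous statement holds for linear maps.

Consider a product $Q(f\circ g)$ of mean-zero functions. Its three frequencies are nonzero and, up to signs, sum to zero. Let $M$ be the dyadic size of the smallest one. The other two have a common size $J\ge M$.

In terms of profiles, each interaction carries a factor $e^{ir\varpi}$. Here $|\varpi|$ is either twice the product of two of the frequencies or the sum of their three squares. Hence $|\varpi|\gtrsim MJ$, and with $h=t'-t$,
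$$\Big|\int_t^{t'}e^{ir\varpi}dr\Big|\lesssim h^\gamma(MJ)^{\gamma-1},\qquad 0\le\gamma\le1.\tag{3.2}$$

### 3.2. Proof of Proposition 2.3

(i) Put $E(t)=\exp(-i\int_0^t\mu)$, and let $\pi=E(T)^{-1}\delta_T-d(E^{-1})$, a complex measure on $[0,T]$. Integration by parts gives
$$\psi^\mu(t)=E(t)\int_0^tE^{-1}\,d\psi=E(t)\int\psi(t\wedge r)\,\pi(dr).\tag{3.3}$$
The total variations of $E-1$ and of $\pi-\delta_T$ are $\lesssim\mathcal A\|\mu\|_{L^1}$. Both objects are locally Lipschitz in $\mu\in L^1$. This proves the assertions about $\psi^\mu$.

By (3.3), $Y^\mu$ is an integral of the $Y^{r,r'}$ against two copies of $\pi$ or $\bar\pi$, with a factor $E^2$, $|E|^2$ or $\bar E^2$ inside the Duhamel integral. Inserting a scalar factor $e$ replaces a profile $y$ by $ey-\int_0^\cdot y\,de$. This operation has norm $\lesssim\|e\|_{V^1}$ on $V^q$, which proves the assertions about $Y^\mu$.

Finally,
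$$\|\Phi^\mu(t)\|_{L^2}^2=|E(t)|^2\iint\big[K\min(t,r,r')+G(t\wedge r,t\wedge r')\big]\,\pi(dr)\bar\pi(dr').$$
Since $\pi((r,T])=E(r)^{-1}$, the first term equals $K\int_0^t|E(t)/E(r)|^2dr$. The second term defines $G^\mu$, and (2.1) follows.

(ii) By (3.1), it suffices to treat constant profiles on an interval of length $h$. We test against a function in $H^{-s}$. On each dyadic block, the Cauchy–Schwarz inequality bounds the convolution sum by $M^{1/2}$ times the three $\ell^2$ norms.

For $f\in H^{-s}$ and $g\in H^s$, the Sobolev weights contribute at most $J^{2s}M^{-s}$. Using (3.2) with $\gamma=1/p$, the block is bounded by
$$h^{1/p}M^{\epsilon-s}J^{-3\epsilon}.$$
For $f,g\in H^s$, the weights contribute at most $M^{-s}$. With $\gamma=\frac45$, the block is bounded by
$$h^{4/5}M^{3/10-s}J^{-1/5}.$$
Both bounds are summable over dyadic $M\le J$. This proves (2.2).

In (2.3) the phase is $2k^2$, and $\min(h,k^{-2})\le h^{3/4}|k|^{-2s}$. The Cauchy–Schwarz inequality concludes.

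In (2.4), the $k$-th mode is multiplied by $\int_t^{t'}\nu(r)e^{-2ik^2r}dr$. By the Hausdorff–Young inequality, this sequence has $\ell^{p'}$ norm $\lesssim h^{1/p}\|\nu\|_{L^\infty}$. Hölder's inequality, with $\frac12=\frac1{p'}+\epsilon$, and (3.1) complete the proof. ∎

## 4. Study of the stochastic elements I: first order

### 4.1. Covariance estimates

In this section $\psi_0$ stands for $\Psi_0$. Put
$$w(\lambda)=|\lambda|^{1-2H_0}\mathbf 1_{|\lambda|\le N^2},\qquad e_t(\lambda)=\int_0^te^{ir\lambda}dr,\qquad\varphi(\eta)=\frac1{2\pi}\int_0^{2\pi}e^{i\eta x}dx .$$
The definition of $\dot B_N$ gives
$$\mathbb E\,\psi_k(t)\overline{\psi_k(t')}=A_k\int w(\lambda)\,e_t(\lambda-k^2)\overline{e_{t'}(\lambda-k^2)}\,d\lambda,\tag{4.1}$$
where
$$A_k=c_H^2\int_{|\eta|\le N}|\eta|^{1-2H_1}|\varphi(\eta-k)|^2d\eta .$$
One has $A_k\lesssim\langle k\rangle^{1-2H_1}$ for all $k$, and the reverse inequality for $|k|\le N$.

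Different modes are correlated. The following lemma lets us estimate them as if they were independent.

**Lemma 4.1.** *For $h=t'-t\in[0,1]$ and any finitely supported sequence $(f_k)$,*
$$\mathbb E\Big|\sum_kf_k\big(\psi_k(t')-\psi_k(t)\big)\Big|^2\lesssim\sum_k|f_k|^2\min\Big(h^{2H_0}\langle k\rangle^{1-2H_1},\ h\,\frac{\min(\langle k\rangle,N)^{2\alpha}}{\langle k\rangle}\Big).\tag{4.2}$$

*Proof.* Multiplication by the indicator of an interval is bounded on $H^\rho(\mathbb R)$ for $|\rho|<\frac12$ [21]. Taking $\rho=\frac12-H_1$, we get
$$\int_{\mathbb R}|\eta|^{1-2H_1}\Big|\sum_kg_k\varphi(\eta-k)\Big|^2d\eta\lesssim\sum_k\langle k\rangle^{1-2H_1}|g_k|^2 .$$
The singularity at $\eta=0$ is harmless, because it is integrable and the sum is the Fourier transform of a compactly supported distribution.

Apply this inequality for each $\lambda$, with $g_k=f_k\,(e_{t'}-e_t)(\lambda-k^2)$. It remains to bound
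$$I_k=\int w(\lambda)\min(h,|\lambda-k^2|^{-1})^2\,d\lambda .$$
Since $H_0\ge\frac12$, rearrangement gives $I_k\lesssim h^{2H_0}$. Splitting the integral at $|\lambda|=k^2/2$ gives $I_k\lesssim h\langle k\rangle^{2-4H_0}$. For $|k|\ge2N$, we also have $I_k\lesssim hN^{4-4H_0}k^{-2}$. These three bounds yield (4.2). ∎

### 4.2. The linear solution

Put $\omega_k=|k|^{a-1/2}$. Let $\mathcal G$ be the Banach space of sequences $g=(g_k)_{k\ne0}$ in the complexified Gaussian space of the noise such that
$$\Big\|\sum f_kg_k\Big\|_{L^2(\Omega)}\le\|g\|_{\mathcal G}\,\|(\omega_kf_k)\|_{\ell^2}.$$
Lemma 4.1 shows that
$$\|\psi(t')-\psi(t)\|_{\mathcal G}\lesssim\Theta\,|t'-t|^{1/2}.$$
Now $(|k|^{-s}\omega_k)\in\ell^2$ and $(|k|^s\omega_k)\in\ell^{1/\epsilon}$. Equivalence of Gaussian moments and Kolmogorov's criterion give the bound on $\|\psi\|_\star$ in Proposition 2.2. The case $k=0$ of (4.2) gives the bound on $\Psi_0$.

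Suppose next that $H_0>\frac12$ and $\alpha<a$. The spectral density of $\dot B_{2N}-\dot B_N$ is supported where $|\lambda|>N^2$ or $|\eta|>N$. For small $\beta>0$, it is at most $N^{-\beta}$ times the sum of the densities with indices $(H_0-\frac\beta4,H_1)$ and $(H_0,H_1-\frac\beta2)$. The same proof therefore shows that consecutive approximations of $\psi$ differ by $O(N^{-\beta/2})$ in $C^{1/2}([0,1];\mathcal G)$, and likewise for $\Psi_0$. The Borel–Cantelli lemma gives almost sure convergence.

## 5. Study of the stochastic elements II: second order

Let $g,g'$ lie in the unit ball of $\mathcal G$. The maps $(f_k)\mapsto\sum f_kg_k/\omega_k$ and $(f_k)\mapsto\sum f_kg_k'/\omega_k$ are contractions from $\ell^2$ to the Gaussian space. Wick's formula thus gives
$$\operatorname{Var}\Big(\sum_{l,j}D_{lj}\,g_lg_j'\Big)\le2\sum_{l,j}|D_{lj}|^2\omega_l^2\omega_j^2,\qquad \mathbb E\,g_lg_j'=\omega_l\omega_j\gamma_{lj},\tag{5.1}$$
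where $(\gamma_{lj})$ is a contraction on $\ell^2$. The space $\mathcal G$ is invariant under conjugation and under $k\mapsto-k$, so (5.1) covers all the products we need.

### 5.1. The mass

Define
$$K=2\pi\sum_{0<|k|\le N}A_k|k|^{2-4H_0}\asymp N^{2\alpha}.\tag{4.3}$$
By (4.1) and Plancherel's formula,
$$\mathbb EG(t,t')=\sum_{k\neq0}A_k\int\big(w(\lambda)-w(k^2)\big)\,e_t(\lambda-k^2)\overline{e_{t'}(\lambda-k^2)}\,d\lambda .$$
Use $|e_t(\lambda)|\lesssim\langle\lambda\rangle^{-1}$. Without the cutoff at $N^2$, the integral is $O(|k|^{-4H_0}\log(2+|k|))$, so the terms of the series are $O(|k|^{2\alpha-3}\log(2+|k|))$. The cutoff adds $O(N^{2-4H_0}\langle N^2-k^2\rangle^{-1})$ to the integral, and $O(N^{2\alpha-1})$ to the sum. Thus $\mathbb EG$ is bounded for $\alpha\le\frac12$. For $\alpha<\frac12$, it converges uniformly by dominated convergence.

Since $\sum\omega_k^4<\infty$, (5.1) gives $\operatorname{Var}\langle g,g'\rangle\lesssim1$. Apply this to $\psi$ and its increments. Hypercontractivity and Kolmogorov's criterion yield the bound on $G-\mathbb EG$.

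### 5.2. The quadratic terms

For constant profiles $g,g'$, the increment over $[t,t']$ of any of the three Duhamel integrals has the form
$$\Xi_k=\sum_{l+j=k}D_{lj}\,g_lg_j',\qquad k\neq0.$$
By (3.2), $|D_{lj}|\lesssim h^{1/p}(MJ)^{-1/p'}$. We claim that
$$\|\Xi\|_{L^2(\Omega;H^s)}\lesssim h^{1/p}.\tag{5.2}$$

*The variance.* Each dyadic block contains $O(MJ)$ triples. By (5.1), its contribution, divided by $h^{2/p}$, is at most

- $J^{2s+2a-1+2\epsilon}M^{2a-1+2\epsilon}$ if $|k|\sim J$;
- $M^{2s+2\epsilon}J^{4a-2+2\epsilon}$ if $|k|\sim M$.

Both expressions are summable, since $2s+2a-1+2\epsilon=-8\epsilon$.

*The mean.* By symmetry, we may assume that $|j|\le|l|$. Then
$$|k|^s\omega_l\,(MJ)^{-1/p'}\lesssim|j|^{a-1+\epsilon}.$$
Indeed, if $|k|\le|j|$, the left-hand side is $\lesssim|k|^{s-1/p'}|l|^{a-1+\epsilon}$. Otherwise it is $\lesssim|l|^{s+a-1+\epsilon}|j|^{-1/p'}$. Since $\sum_l|\gamma_{lj}|^2\le1$, the triangle inequality in $j$ gives
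$$\|\mathbb E\Xi\|_{H^s}\lesssim h^{1/p}\sum_j|j|^{2a-3/2+\epsilon}\lesssim h^{1/p}.$$
This proves (5.2).

Apply (3.1) with values in $L^2(\Omega;H^s)$ to the paths $\psi(\cdot\wedge r)$. Their $V^q(\mathcal G)$ norms are $\lesssim T^{1/2}\Theta$. Hence the profile of $Y^{r,r'}$ has increments $\lesssim h^{1/p}T\Theta^2$ in $L^2(\Omega;H^s)$. Replacing $r$ by $\tilde r$ changes the path by $O(|r-\tilde r|^{1/2}\Theta)$ in $V^q(\mathcal G)$.

Hypercontractivity and Kolmogorov's criterion, first in time and then in $(r,r')$, now give the bound on $\|Y\|$. The estimates for $Y$ and $G-\mathbb EG$ are bilinear, so their almost sure convergence follows from the difference estimate of Section 4.2. Proposition 2.2 is proved. ∎

## 6. Instantaneous blow-up: proof of Theorem 1.2

Set $\iota=1$ if $\Lambda=0$, and $\iota=0$ if $\Lambda=\overline{\Psi_0}$. With $\tilde m=m-\Psi_0$, we have $\mu=\overline{\tilde m}+\iota\overline{\Psi_0}$ and $\nu=m$. Equation (1.4) reads
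$$i\,\dot{\tilde m}=\mu m+\|v\|_{L^2}^2-Kt-\mathbb EG(t,t),\qquad\tilde m(0)=0.\tag{6.1}$$
We work on $\Omega_N$, in the rescaled time $\theta=t/\tau\in[0,L]$. Primes now denote derivatives in $\theta$.

**Step 1: The reduced equation.** Define
$$x(\theta)=-\tau\operatorname{Im}\tilde m(\tau\theta),\qquad X(\theta)=\sup_{[0,\theta]}|x|,\qquad y(\theta)=\int_0^\theta\big(e^{2\int_r^\theta x}-1\big)dr .$$
Then $y'=2x(\theta+y)$. Put $b(\theta)=\tau\operatorname{Im}\overline{\Psi_0(\tau\theta)}$, so that $\tau\operatorname{Im}\mu=x+\iota b$. Introduce the forcing
$$\zeta(\theta)=\tau^2(G-\mathbb EG)(\tau\theta,\tau\theta)+2\iota\int_0^\theta r\,b(r)\,dr,$$
and the two quantities
$$\mathfrak b=\tau^3\Theta^2+\iota\tau^{1+H_0},\qquad\mathfrak e=\tau\Theta .$$
We have $|\zeta|\prec\mathfrak b$. By (2.5), $\mathfrak e\le N^{-\delta}$ and $\mathfrak b\le N^{-\delta}\tau$.

The only non-real term on the right of (6.1) is $\mu m$, and its imaginary part is $O(|\tilde m||\Psi_0|)$. Gronwall's lemma gives $\tau|\operatorname{Re}\tilde m|\prec\tau^{3/2}X$.

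Assume now that
$$X\le2L,\qquad\int_0^\theta|x|\le10\log L.\tag{6.2}$$
Corollary 2.4 then applies with $\mathfrak z\prec\tau^{3/2}\Theta^2+\Theta X$. In particular, the solution cannot cease to exist while (6.2) holds.

After multiplication by $\tau^2$, the error in (2.6) is $\prec\mathfrak e(\mathfrak b+X)$. Up to errors of the same size,

- $\tau^2\operatorname{Re}(\mu m)$ equals $x^2$;
- $\int_0^\theta\big(e^{2\int_r^\theta(x+\iota b)}-1\big)dr$ equals $y+2\iota\int_0^\theta rb(r)\,dr$.

Since $K\tau^3=1$, we conclude that under (6.2),
$$\big|x'-x^2-y-\zeta\big|\prec\mathfrak e\,(\mathfrak b+X).\tag{6.3}$$

**Step 2: The random variable that decides the outcome.** Let $f_\pm$ solve $f''=2\theta f$, normalized as follows. The solution $f_+$ has $f_+(0)=1$ and $f_+'(0)=0$. The solution $f_-$ is the positive decaying one with $f_-'(0)=-1$.

The functions $f_+$ and $f_+'$ increase, $f_+\gtrsim e^\theta$, and $f_+'/f_+\to\infty$. The function $|f_-'|$ decreases exponentially fast. The Wronskian identity reads
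$$f_-f_+'+|f_-'|f_+=1.\tag{6.4}$$
Define
$$Z=\int_0^L|f_-'|\,\zeta\,d\theta,\qquad\mathfrak s^2=\mathbb EZ^2 .$$
This is a centered polynomial of degree two in the noise. We claim that
$$\mathfrak s\gtrsim\tau^3\max\big(\tau^{1/4-\alpha},N^{2\alpha-1/2}\big)+\iota\tau^{1+H_0}.\tag{6.5}$$

The second-chaos part of $Z$ is $\|\mathbf g\|^2-\mathbb E\|\mathbf g\|^2$, where $\mathbf g$ is the Gaussian vector $\psi(\tau\cdot)$ in $L^2([0,L],\tau^2|f_-'|d\theta;L^2(\mathbb T))$. Its variance is $2\|\mathsf C\|_{HS}^2$, where $\mathsf C$ is the covariance operator of $\mathbf g$.

Test $\mathsf C$ on the normalized functions $\mathbf 1_{[1,2]}(\theta)e^{ik\cdot}$ and their multiples by $i$, for $\tau^{-1/2}\le k\le N/2$. In (4.1), keep only the range $|\lambda-k^2|\le1/(10\tau)$. The two diagonal entries then sum to at least $c\tau^3k^{2\alpha-1}$. Summing their squares gives the first term in (6.5).

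When $\iota=1$, the first-chaos part of $Z$ is a positively weighted integral of $b$. Apply (4.1) with $k=0$, keeping only $|\lambda|\le c/\tau$. This gives the second term in (6.5).

If $\alpha\le\frac14$, then $\Theta\prec1$ and $\mathfrak s\gtrsim\tau^{13/4}+\iota\tau^{1+H_0}$. If $\alpha\ge\frac14$, then $\mathfrak b\prec\mathfrak s$. In both cases
$$\mathfrak e\,\mathfrak b\le N^{-\delta}\mathfrak s.\tag{6.6}$$

Define
$$\Omega_N^\pm=\Omega_N\cap\{\pm Z\ge N^{-\epsilon}\mathfrak s\}.$$
The Carbery–Wright inequality [4] gives $\mathbb P(|Z|\le\rho\,\mathfrak s)\lesssim\rho^{1/2}$. Hence $\mathbb P(\Omega_N^+\cup\Omega_N^-)\to1$. Since $\mathbb EZ=0$ and $\mathbb EZ^4\lesssim\mathfrak s^4$, each sign has probability bounded below.

Finally, Lemma 4.1 and $\alpha\le\frac12$ give
$$\|\mathsf C\|_{op}\lesssim\tau^2\max(\tau^{2H_0},\tau^{3/2-\alpha}).$$
By (6.5), this is $o(\mathfrak s)$ if $\iota=1$ or $H_1<\frac34$. Diagonalize $Z$ as $\sum_j\big(\lambda_j(\gamma_j^2-1)+\beta_j\gamma_j\big)$, with independent standard Gaussians $\gamma_j$. In these cases $\max_j\lambda_j=o(\mathfrak s)$, so $Z/\mathfrak s$ converges in law to a standard Gaussian. This proves (iii).

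**Step 3: Linear growth.** Work on $\Omega_N^\pm$, up to the first time $\theta_1$ at which $|x|=\tau$, or up to $L$ if there is none. On this interval (6.2) holds. Moreover $|y-y_0|\prec X^2$, where $y_0=2\int_0^\theta rx(r)\,dr$.

Put $\mathfrak g=x'-y_0$. By (6.3) and $X\le\tau\le\mathfrak e$,
$$|\mathfrak g-\zeta|\prec\mathfrak e(\mathfrak b+X).$$
Variation of constants for the system $x'=y_0+\mathfrak g$, $y_0'=2\theta x$ gives
$$x(\theta)=f_+(\theta)\int_0^\theta|f_-'|\,\mathfrak g+f_-(\theta)\int_0^\theta f_+'\,\mathfrak g .$$
By (6.4), the last term is at most $\int_0^\theta|\mathfrak g|$ in absolute value.

Let $W=\sup_{[0,\theta_1]}|x|/f_+$, so that $X\le Wf_+$. The formula and (6.4) give $W\prec\mathfrak b+\mathfrak eW$, hence $W\prec\mathfrak b$. They also give $f_+(\theta)\int_\theta^L|f_-'||\zeta|\prec\mathfrak b$. Therefore
$$|x-Zf_+|\prec\mathfrak b+\mathfrak e\mathfrak b\,f_+,\qquad|y_0-Zf_+'|\prec\mathfrak b+\mathfrak e\mathfrak b\,f_+' .$$

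By (6.6), $\mathfrak e\mathfrak b=o(|Z|)$ with a polynomial margin. Also $N^{-C}\le|Z|\prec\mathfrak b\le N^{-\delta}\tau$. It follows that $|x|$ does reach $\tau$, that $\theta_1=O(\log N)$, and that $\theta_1\to\infty$. At that time
$$x(\theta_1)=\pm\tau,\qquad y(\theta_1)/x(\theta_1)\sim f_+'(\theta_1)/f_+(\theta_1)\to\infty,$$
where the sign is that of $Z$.

**Step 4: Nonlinear growth.** We claim that, from $\theta_1$ on and as long as $-1\le x\le L$,
$$\pm y\ge2|x|,\qquad |x|'\ge\tfrac12|x|(1+x_+).\tag{6.7}$$
Both inequalities are strict at $\theta_1$. While they hold, $|x|=X\ge\tau$. Integrating the second one gives
$$\int_0^\theta|x|\le3+2\log(1+L),\qquad\theta-\theta_1\le2\log(1/\tau)+C.$$
So (6.2) holds with room to spare, and (6.3) becomes $x'=x^2+y+o(|x|)$.

With this equation, the first inequality in (6.7) implies the second one strictly. The first inequality cannot fail either. At a point where $y=2x$,
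$$\pm(y-2x)'=|x|\,\big(2\theta-4+2x+o(1)\big)>0,$$
because $\theta\ge\theta_1$ is large. This proves the claim.

Consequently, at a time $\theta_2=O(\log N)$, we have $x=L$ on $\Omega_N^+$ and $x=-1$ on $\Omega_N^-$. In the second case, $\operatorname{Im}m=\tau^{-1}+o(1)$, which proves (ii).

**Step 5: Blow-up.** On $\Omega_N^+$, we return to the exact equation (6.1) and discard the nonnegative term $\|v\|_{L^2}^2$. Since $\operatorname{Re}(\mu m)\ge\frac12|\tilde m|^2-2|\Psi_0|^2$, we get
$$x'\ge\tfrac12x^2-2L$$
for as long as the solution exists and $\theta\le L$. Starting from $x(\theta_2)=L$, this gives $x'\ge x^2/4$. Hence the solution cannot exist beyond $\theta_2+4/L$, and $T_N^*\lesssim\tau\log N$. This proves (i). ∎

**Remark 6.1.** The statement of [11, Theorem 2.15] also displays a space-dependent version of the counterterm, namely $\sigma=\mathbb E[\,|\Psi|^2-\Psi\overline{\Psi_0}\,]$. Its spatial mean is the function $\sigma_N$ used above. Its nonzero modes add the term $-\mathbb E\big[Q\mathcal I|\Phi|^2+\mathcal I(\Psi_0\overline\Phi)\big]$ to (1.6). By Proposition 2.2 and (2.4), this term has $\mathcal X^s$ norm $\lesssim T^{3/2}\Theta^2$. Corollary 2.4 is therefore unchanged, and Theorem 1.2 holds for this version as well.
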